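\documentclass{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}
\newtheorem*{WW}{Theorem (Wang--Wu \cite{WW})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}

\title{Volumes of simplices spanned by point configurations:\\ the sharp dimensional threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A configuration of $k+1$ points in $\R^d$ spans $\binom{k+1}{d+1}$ simplices, whose signed volumes determine a non-degenerate configuration up to a volume preserving affine map. We prove that if $d\geq 2$, $k\geq d+1$ and $E\subset\R^d$ is a compact set of Hausdorff dimension greater than $d-\frac dk$, then $E$ determines a positive measure set of these volume vectors. The threshold is sharp for every $d$ and $k$. It is also the sharp threshold for configurations up to arbitrary affine maps, including when $d=1$. In a range below the threshold we find the least possible dimension of the set of types.
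\end{abstract}

\section{Introduction}

Falconer \cite{Falconer} asked how large the Hausdorff dimension of a compact set $E\subset\R^d$ has to be before its distances fill a set of positive length. The conjectured answer is $\frac d2$, and a proof was announced in 2026 \cite{OpenAI}. The question extends to any geometry: given a group acting on $\R^d$, when do the $(k+1)$-point configurations in $E$ meet a positive measure set of orbits?

Greenleaf, Iosevich, Liu and Palsson \cite{GILP} reduced questions of this kind to an integral over the group. They treated congruent and similar simplices, obtaining the threshold $d-\frac d{k+1}$ for the latter. Chatzikonstantinou, Iosevich, Mkrtchyan and Pakianathan \cite{CIMP} treated congruence for $k>d$, where the distances satisfy algebraic relations. McDonald \cite{McDonald} carried the method to $\SL_2(\R)$. He recorded the areas of the parallelograms that pairs of points span with the origin, and proved that dimension greater than $2-\frac1{2k}$ gives a positive measure set of these area types. Galo and McDonald \cite{GM} extended this to $\R^d$.

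In this paper there is no distinguished origin, and we record the volumes of all simplices with vertices in the configuration. For a single triangle in the plane, Grafakos, Greenleaf, Iosevich and Palsson \cite{GGIP} conjectured that the threshold is $1$. Shmerkin and Yavicoli \cite{SY} proved this, and obtained the sharp threshold $d-1$ for a single $d$-simplex in $\R^d$. Several families of simplices have been studied since, among them chains of triangles; see Borges, Foster, Ou, Palsson and Romero Acosta \cite{BFOPR} and the references there. The family of all simplices is over-determined, so we first choose coordinates for it.

\begin{dfn}
Let $k\geq d$ and $x=(x^0,\dots,x^k)\in(\R^d)^{k+1}$. The \textbf{simplex type} of $x$ is the vector
\[
\big(\det(x^{i_1}-x^{i_0},\dots,x^{i_d}-x^{i_0})\big)_{0\leq i_0<\dots<i_d\leq k}.
\]
Write $D(x)$ for the entry with indices $0,\dots,d$, and put $n=d(k-d)$. If $D(x)\neq0$, the \textbf{affine type} $\beta(x)\in\R^n$ is the list of coefficients in
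\begin{equation}\label{beta}
x^j-x^0=\sum_{i=1}^d\beta^j_i\,(x^i-x^0),\qquad d<j\leq k.
\end{equation}
For $E\subset\R^d$, set
\[
\mathcal S_k(E)=\{(D(x),\beta(x)):x\in E^{k+1},\ D(x)\neq0\},\qquad
\mathcal B_k(E)=\{\beta(x):x\in E^{k+1},\ D(x)\neq0\}.
\]
\end{dfn}

By Cramer's rule each $D\beta^j_i$ is, up to sign, an entry of the simplex type. Conversely, every entry is a polynomial in $(D,\beta)$. So $\mathcal S_k(E)\subset\R^{n+1}$ represents the non-degenerate simplex types of $E$, while $\mathcal B_k(E)\subset\R^n$ represents its configurations up to affine maps. We write $\mathcal L_n$ for Lebesgue measure on $\R^n$. Our main result is the following.

\begin{thm}\label{main}
Let $d\geq1$ and $k\geq d+1$, and let $E\subset\R^d$ be compact.
\begin{enumerate}[i)]
\item If $\dim E>d-\frac dk$, then $\mathcal L_n(\mathcal B_k(E))>0$. If also $d\geq2$, then $\mathcal L_{n+1}(\mathcal S_k(E))>0$.
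\item If $d-1+\frac1k<\dim E\leq d-\frac dk$, then $\dim\mathcal B_k(E)\geq k\dim E-d(d-1)$. If also $d\geq2$, then $\dim\mathcal S_k(E)\geq k\dim E-d(d-1)+1$.
\end{enumerate}
\end{thm}

The formula $d-\frac dk$ agrees at $k=d$ with the theorem of Shmerkin and Yavicoli, so for $d\geq 2$ the threshold for simplex types is now known for every $k\geq d$. In the plane it is $2-\frac2k$. For example, the areas of the four triangles in a quadrilateral fill a positive measure subset of the hyperplane containing them once $\dim E>\frac43$. McDonald's theorem, applied with the origin at a point of $E$, requires $\dim E>\frac74$ for this, and $\dim E>2-\frac1{2(k-1)}$ in general.

For $d\geq2$, part i) also applies to any subfamily of simplices whose volumes are algebraically independent, since the map from $(D,\beta)$ to those volumes is a submersion almost everywhere.

Neither part of Theorem \ref{main} can be improved.

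\begin{thm}[Sharpness]\label{sharp}
Let $k\geq d+1$ and $d-1<s\leq d-\frac dk$, and put $\kappa=ks-d(d-1)$. There is a compact set $E\subset\R^d$ with $\dim E=s$ such that
\[
\mathcal H^{\kappa}(\mathcal B_k(E))=0\qquad\text{and}\qquad\mathcal H^{\kappa+1}(\mathcal S_k(E))=0 .
\]
In particular, for $s=d-\frac dk$ both sets have Lebesgue measure zero.
\end{thm}

Positive measure cannot be replaced by non-empty interior, even when $\dim E=d$; see Section \ref{sec:sharp}. We do not know whether part ii) persists for $d-1<\dim E\leq d-1+\frac1k$.

The $L^2$ argument of \cite{GILP}, adapted to our group, gives the threshold $d-\frac d{k+1}$. To go further one has to use the fact that a set cannot be nearly invariant under many translations and many dilations at once. When $d=1$ and $k=2$, part i) says that the ratios $\frac{c-a}{b-a}$ of points of $E$ have positive measure once $\dim E>\frac12$. This is a sum-product statement, related to the dimension bound for $(E-E)/(E-E)$ of Orponen, Shmerkin and Wang \cite{OSW}.

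Our one deep input is the two-ends Furstenberg estimate of Wang and Wu \cite{WW}, which builds on work of Orponen and Shmerkin \cite{OS} and of Ren and Wang \cite{RW}. It settles the problem on the line. We pass to $\R^d$ without loss by slicing $E$ in typical directions, in the manner of Marstrand, and averaging over the shears along the slices. The splitting into a smooth and an oscillating part is a form of the high-low method of Guth, Solomon and Wang \cite{GSW}.

We write $X\lesssim Y$ if $X\leq CY$ with $C$ independent of the scale $\delta\in(0,\frac12]$. We write $X\lessapprox Y$ if $X\leq C_\eta\delta^{-\eta}Y$ for every $\eta>0$.

\section{The group action viewpoint}

For $d\geq2$ let $G_0=\SL_d(\R)$ and $T=(D,\beta)$. For $d=1$ let $G_0=(0,\infty)$ and $T=\beta$. Let $G$ be the group of maps $x\mapsto gx+b$ with $g\in G_0$ and $b\in\R^d$, and let $dg$ be a Haar measure on $G_0$. In both cases $T$ is $G$-invariant and takes values in $\R^N$, where
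\[
N=d(k+1)-\dim G .
\]
Configurations with nearly equal values of $T$ lie nearly in the same orbit.

\begin{lem}\label{approx}
Fix $c>0$. Let $x,y$ be configurations in the unit ball with $D(x),D(y)\geq c$ and $|T(x)-T(y)|\leq\delta$. There is $(g,b)\in G$, with $g$ in a compact set depending only on $c$ and $d$, such that $|y^i-gx^i-b|\lesssim\delta$ for all $i$.
\end{lem}

\begin{proof}
Take the affine map that sends $x^i$ to $y^i$ for $0\leq i\leq d$. It has bounded coefficients, and so does its inverse. By \eqref{beta} it sends $x^j$ to within $O(\delta)$ of $y^j$ for $j>d$. Its determinant is $D(y)/D(x)>0$, which finishes the proof when $d=1$. When $d\geq2$ the determinant is $1+O(\delta)$, and we divide the linear part by the $d$-th root of the determinant.
\end{proof}

Let $\mu$ be a probability measure on the unit ball. Define
\[
F_\delta(g,b)=\delta^{-d}(\mu\times\mu)\{(x,y):|y-gx-b|\leq\delta\}.
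\]
Norms of such functions are taken in $L^p(K\times\R^d,dg\,db)$, where $K\subset G_0$ is a fixed compact set. Covering a ball of radius $C\delta$ by boundedly many balls of radius $\delta$ shows that
\begin{equation}\label{doubling}
\|F_{C\delta}\|_p\lesssim\|F_\delta\|_p .
\end{equation}
The next lemma is the reduction used in \cite{GILP,McDonald}.

\begin{lem}\label{energy}
Let $\nu$ be the image under $T$ of the restriction of $\mu^{k+1}$ to $\{D\geq c\}$. If $K$ is large enough, then
\[
(\nu\times\nu)\{(t,t'):|t-t'|\leq\delta\}\lesssim\delta^N\|F_\delta\|_{k+1}^{k+1}.
\]
\end{lem}

\begin{proof}
Suppose $D(x),D(y)\geq c$ and $|T(x)-T(y)|\leq\delta$. Every $(g,b)$ within $\delta$ of the element given by Lemma \ref{approx} satisfies $|y^i-gx^i-b|\leq C\delta$ for all $i$. These elements have measure $\gtrsim\delta^{\dim G}$. Integrating in $x$ and $y$ gives
\[
\delta^{\dim G}(\nu\times\nu)\{|t-t'|\leq\delta\}\lesssim\int_K\int\big(\delta^dF_{C\delta}(g,b)\big)^{k+1}\,db\,dg .
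\]
Now apply \eqref{doubling}.
\end{proof}

Theorem \ref{main} will follow from the next estimate.

\begin{thm}\label{Lp}
Suppose $\mu(B(x,r))\lesssim r^s$ for all $x$ and $r$, where $d-1<s<d$. Put
\[
\sigma=s-(d-1),\qquad\tau=d-s=1-\sigma,\qquad\sigma_*=\min(\sigma,\tau).
\]
If $1+\frac1{\sigma_*}\leq p<\infty$, then
\[
\|F_\delta\|_p^p\lessapprox1+\delta^{\,d-(p-1)\tau}.
\]
\end{thm}

\section{Proofs}

\subsection{Initial reductions and outline of proof}

Dilating $E$ leaves $\beta$ unchanged and multiplies $D$ by a constant, so we assume that $E$ lies in the unit ball. In both parts of Theorem \ref{main} we have $\dim E>d-1$. Choose $s$ with $d-1<s<\dim E$, close to $\dim E$, and a Frostman probability measure $\mu$ on $E$ with exponent $s$.

Hyperplanes are $\mu$-null, so $D\neq0$ almost everywhere with respect to $\mu^{k+1}$. Exchanging $x^0$ and $x^1$ reverses the sign of $D$. Hence the measure $\nu$ of Lemma \ref{energy} is non-zero for some $c>0$. It is supported on $\mathcal S_k(E)$ if $d\geq2$, and on $\mathcal B_k(E)$ if $d=1$. Since $\mathcal S_k(E)\subset\R\times\mathcal B_k(E)$, for $d\geq2$ it is enough to prove the claims about $\mathcal S_k(E)$.

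The proof of Theorem \ref{Lp} runs as follows. Through any point, most lines meet a smoothed copy of $\mu$ in a $\sigma$-dimensional measure. An affine map carries a family of parallel lines to another such family, so $F_\delta$ is controlled by averages of one-dimensional correlations between slices. An incidence estimate bounds the $p$-th moment of one correlation by $\delta^{1-(p-1)\tau}$.

Composing the map with a shear slides each slice along itself, by an amount that depends linearly on the slice. As a function of the shear, the average over slices is therefore a Radon transform. On the oscillating part this gains the remaining factor $\delta^{d-1}$. The smooth part is controlled by $F_\rho$ at coarser scales $\rho$, and we conclude by induction on scales.

\subsection{Proof of main theorem}

We first deduce Theorem \ref{main} from Theorem \ref{Lp}.

\begin{proof}[Proof of Theorem \ref{main}]
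For part i), take $s>d-\frac dk$ and $p=1+\frac d\tau$. Then $p>k+1$. Since $\tau<\frac d{d+1}$ we have $\tau<d\sigma$, so $p\geq1+\frac1{\sigma_*}$. Theorem \ref{Lp} gives $\|F_\delta\|_p\lessapprox1$.

To remove the loss we interpolate with an $L^2$ bound. Let $\varphi\geq0$ be smooth, positive on the closed unit ball, supported in $B(0,2)$, and of integral $1$. Put $\varphi_\delta=\delta^{-d}\varphi(\cdot/\delta)$ and
\[
\widetilde F_\delta(g,b)=\iint\varphi_\delta(b-y+gx)\,d\mu(x)\,d\mu(y),
\]
so that $F_\delta\lesssim\widetilde F_\delta\lesssim F_{2\delta}$. The Fourier transform of $\widetilde F_\delta$ in $b$ has modulus $|\widehat\mu(\xi)\widehat\mu(g^T\xi)\widehat\varphi(\delta\xi)|$.

The Frostman condition gives $\int_{|\xi|\leq R}|\widehat\mu|^2\lesssim R^{d-s}$ for $R\geq1$; see \cite{Mattila}. The map $g\mapsto g^T\xi/|\xi|$ is a submersion into $\R^d$, uniformly in $\xi$ and $g\in K$. Hence $\int_K|\widehat\mu(g^T\xi)|^2\,dg\lesssim|\xi|^{-s}$ for $|\xi|\geq1$. As $2s>d$, Plancherel's theorem gives
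\[
\|\widetilde F_\delta-\widetilde F_{2\delta}\|_2^2\lesssim\sum_{j\geq0}\min(1,2^j\delta)^2\,2^{j(d-2s)}\lesssim\delta^{c_0}
\]
for some $c_0>0$. Since $2<k+1<p$, H\"older's inequality shows that $\|\widetilde F_\delta-\widetilde F_{2\delta}\|_{k+1}$ is also bounded by a positive power of $\delta$. Summing over dyadic $\delta$, we get $\|F_\delta\|_{k+1}\lesssim1$. By Lemma \ref{energy}, the averages of $\nu$ over $\delta$-balls are bounded in $L^2(\R^N)$. So $\nu$ has an $L^2$ density, and its support has positive measure.

For part ii), take $s>d-1+\frac1k$. Then $k\sigma>1$ and $k\tau>d$, so Theorem \ref{Lp} applies with $p=k+1$. With Lemma \ref{energy} it gives
\[
(\nu\times\nu)\{|t-t'|\leq\delta\}\lessapprox\delta^{N+d-k\tau}.
\]
Thus $\nu$ has finite energy of every order below $N+d-k\tau$, and its support has dimension at least this number. It equals $ks-d(d-1)+1$ when $d\geq2$, and $ks$ when $d=1$. Finally, let $s\to\dim E$.
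\end{proof}

The proof of Theorem \ref{Lp} uses two lemmas, which we prove in the next subsection.

\begin{lem}\label{line}
Let $0<\sigma<1$, $\sigma_*=\min(\sigma,1-\sigma)$ and $1+\frac1{\sigma_*}\leq p<\infty$. Let $\alpha,\alpha'$ be measures on $[-C,C]$ which give mass at most $|I|^\sigma$ to every interval $I$ with $|I|\geq\delta$. Then
\[
\int_{-C}^C\int_\R\Big(\delta^{-1}(\alpha\times\alpha')\{(x,y):|y-ax-b|\leq\delta\}\Big)^p\,db\,da\lessapprox\delta^{1-(p-1)(1-\sigma)},
\]
uniformly in $\alpha$ and $\alpha'$.
\end{lem}

Fix a smooth function $\psi$ supported in $[-1,1]$ with $\widehat\psi(\lambda)=1+O(|\lambda|^d)$, and let $\psi_r=r^{-1}\psi(\cdot/r)$.

\begin{lem}\label{shear}
Let $d\geq2$ and $2\leq p<\infty$. Let $\Phi(x',u)$ be a function on $\R^{d-1}\times\R$ supported in $|x'|\leq C$, and set
\[
\mathcal R\Phi(\xi,u)=\int\Phi(x',\xi\cdot x'+u)\,dx'.
\]
Then, with convolution taken in $u$,
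\[
\|\mathcal R\Phi-\mathcal R\Phi*\psi_r\|_{L^p(\R^{d-1}\times\R)}^p\lesssim r^{d-1}\|\Phi\|_{L^p}^p .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{Lp}]
For $d=1$ this is Lemma \ref{line}, so let $d\geq2$. Define
\[
f(x)=\delta^{-d}\mu(B(x,2\delta)),\qquad f^*(x)=\delta^{-d}\mu(B(x,3\delta)),\qquad H(g,b)=\int f(x)f(gx+b)\,dx .
\]
For $g\in K$ we have $F_\delta\lesssim H\lesssim F_{C\delta}$. Fix $\eta\in(0,1)$ and put $r=\delta^{1-\eta}$. Let $dv$ be the uniform probability measure on $S^{d-1}$, and write $v_g=gv/|gv|$.

\medskip
\emph{Step 1: good directions.} The integral of $f^*$ over any ball of radius $\rho>0$ is $\lesssim\rho^s$. By polar coordinates and a dyadic decomposition,
\[
\int\int_{-\rho}^\rho f^*(x+uv)\,du\,dv\lesssim\int_{|z|\leq\rho}f^*(x+z)|z|^{1-d}\,dz\lesssim\rho^\sigma .
\]
Let $L=C_0\log(1/\delta)$. Say that $v$ is \emph{good} at a point $x\in\operatorname{supp}f$ if
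\[
\int_{-\rho}^\rho f^*(x+uv)\,du\leq L\rho^\sigma\qquad\text{for all }\rho\geq\delta .
\]
Only $O(\log(1/\delta))$ dyadic values of $\rho$ need to be checked. By Markov's inequality, the directions that are not good at $x$ have measure $O(1/C_0)$, for every $x\in\operatorname{supp}f$.

The maps $v\mapsto v_g$ are uniformly bi-Lipschitz for $g\in K$. So we can fix $C_0$ such that, for all $x,y\in\operatorname{supp}f$ and $g\in K$, at least half of all $v$ are good at $x$ and have $v_g$ good at $y$. Let $f_v$ equal $f$ at the points where $v$ is good, and $0$ elsewhere. Put
\[
H_v(g,b)=\int f_v(x)f_{v_g}(gx+b)\,dx,\qquad S_v(g,b)=\int H_v(g,b-uv_g)\psi_r(u)\,du .
\]
Then $0\leq H_v\leq H$, and
\begin{equation}\label{split}
H\leq2\int H_v\,dv\leq2\int|S_v|\,dv+2\int|H_v-S_v|\,dv .
\end{equation}

Given a line $\ell$ in direction $v$, let $\alpha_\ell$ be the measure on $\ell$ with density $f^*$ at the points within $\delta$ of $\ell\cap\{f_v>0\}$, and density $0$ elsewhere. An interval $I\subset\ell$ with $|I|\geq\delta$ and $\alpha_\ell(I)>0$ lies within $2|I|$ of a point where $v$ is good. Also $f(y)\leq f^*(y')$ whenever $|y-y'|\leq\delta$. Therefore
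\begin{equation}\label{slice}
\alpha_\ell(I)\lesssim L|I|^\sigma\ \text{ for }|I|\geq\delta,\qquad f_v\,d\mathcal H^1|_\ell\leq\alpha_\ell,\qquad f_v(y)\leq\frac{\alpha_\ell(B(y,\delta))}{2\delta}\ \text{ for }y\in\ell .
\end{equation}

\medskip
\emph{Step 2: the smooth part.} Using $H_v\leq H$ and polar coordinates,
\[
\int|S_v(g,b)|\,dv\lesssim\frac1r\int_{|z|\leq r}H(g,b-z)|z|^{1-d}\,dz\lesssim\sum_\rho\frac\rho rF_{C\rho}(g,b),
\]
where $\rho$ runs over the numbers $2^j\delta\leq r$ with $j\geq0$. Here we used that the average of $H(g,\cdot)$ over $B(b,2\rho)$ is $\lesssim F_{C\rho}(g,b)$. For the region $|z|\leq\delta$ we used that $H(g,b-z)\lesssim F_{C\delta}(g,b)$. By \eqref{doubling},
\begin{equation}\label{low}
\Big\|\int|S_v|\,dv\Big\|_p\lesssim\sum_\rho\frac\rho r\|F_\rho\|_p .
\end{equation}

\medskip
\emph{Step 3: the oscillating part.} We claim that, uniformly in $v$,
\begin{equation}\label{high}
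\|H_v-S_v\|_p^p\lessapprox r^{d-1}\delta^{1-(p-1)\tau}.
\end{equation}
Rotating the variable $x$ and replacing $K$ by $K\cdot\SO(d)$, we may take $v=e_d$. Write $x=(x',z)\in\R^{d-1}\times\R$. Every $g\in\SL_d(\R)$ has the form
\[
g(x',z)=\omega\,(hx',\ az+\xi\cdot x'),\qquad\omega\in\SO(d),\quad\det h>0,\quad a=\frac1{\det h},\quad\xi\in\R^{d-1},
\]
where $h$ is a $(d-1)\times(d-1)$ matrix. The map $(\omega,h,\xi)\mapsto g$ is a submersion. So $dg$ on $K$ is at most a constant times the image of $d\omega\,dh\,d\xi$, restricted to a compact set of parameters.

Write $b=\omega(b',u)$, and note that $v_g=\omega e_d$. For fixed $\omega$, $h$ and $b'$, define
\[
\Phi(x',u)=\int f_{e_d}(x',z)\,f_{\omega e_d}\big(\omega(hx'+b',\,az+u)\big)\,dz .
\]
This function does not depend on $\xi$, and
\[
H_v(g,b)=\mathcal R\Phi(\xi,u),\qquad S_v(g,b)=(\mathcal R\Phi*\psi_r)(\xi,u).
\]
Lemma \ref{shear}, applied in the variables $(\xi,u)$, gives
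\[
\|H_v-S_v\|_p^p\lesssim r^{d-1}\int\Phi(x',u)^p\,du\,dx'\,db'\,dh\,d\omega .
\]
Substitute $y'=hx'+b'$ for $b'$. Both $x'$ and $y'$ range over bounded sets. Once $x'$, $y'$ and $\omega$ are fixed, $\Phi$ depends on $h$ only through $a$. The image of $dh$ under $h\mapsto a$ is dominated by Lebesgue measure on a bounded interval.

Let $\ell=\{x'\}\times\R$ and $\ell'=\omega(\{y'\}\times\R)$, each parametrized by the last coordinate. By \eqref{slice},
\[
\Phi(x',u)\leq\frac1{2\delta}(\alpha_\ell\times\alpha_{\ell'})\{(z,w):|w-az-u|\leq\delta\}.
\]
After division by $CL$, the measures $\alpha_\ell$ and $\alpha_{\ell'}$ satisfy the hypothesis of Lemma \ref{line}. Hence $\iint\Phi^p\,du\,da\lessapprox\delta^{1-(p-1)\tau}$, uniformly in $x'$, $y'$ and $\omega$. This proves \eqref{high}.

\medskip
\emph{Step 4: induction on scales.} Let $\theta$ be the infimum of the numbers $\theta'\geq0$ for which $\|F_\delta\|_p\lesssim\delta^{-\theta'}$. We have $F_\delta\lesssim\delta^{-\tau}$, and $F_\delta$ has bounded support, so $\theta\leq\tau<1$. For $\theta<\theta'<1$, the right side of \eqref{low} is $\lesssim r^{-\theta'}$. Combining \eqref{split}, \eqref{low} and \eqref{high} yields
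\[
\theta\leq\max\Big\{(1-\eta)\theta,\ \frac{(p-1)\tau-d+(d-1)\eta}p\Big\}.
\]
If $\theta>0$, then $\theta$ is at most the second term for every $\eta$. Thus $p\theta\leq\max\{0,(p-1)\tau-d\}$, which is the theorem.
\end{proof}

\subsection{Proofs of Lemmas \ref{line} and \ref{shear}}

We state the two-ends Furstenberg estimate in terms of counting.

\begin{WW}
Let $0<t<2$, $t^*=\min(t,2-t)$, $0<\eta<1$ and $C\geq1$. Let $0<\Delta\leq1$ and $M,\gamma\geq1$. Let $\mathcal T$ be a finite family of lines with slopes in $[-C,C]$. For each $\ell\in\mathcal T$, let $Y(\ell)$ be a set of between $M$ and $2M$ points of $\Delta\Z^2\cap[0,1]^2$, all within $C\Delta$ of $\ell$. Suppose that for every disc $U$ of radius $\rho\geq\Delta$:
\begin{enumerate}[a)]
\item at most $C(\rho/\Delta)^t$ lines of $\mathcal T$ have their pair (slope, intercept) in $U$;
\item $\#(Y(\ell)\cap U)\leq C\rho^\eta M$ for all $\ell$;
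\item $\#(Y(\ell)\cap U)\leq C\gamma(\rho/\Delta)^{t^*}$ for all $\ell$.
\end{enumerate}
Then, with $c>0$ depending only on $t$, $\eta$ and $C$,
\[
\#\bigcup_{\ell\in\mathcal T}Y(\ell)\geq c\,\Delta^{2\eta}\,\Delta^{t/2}\,\gamma^{-1/2}M^{3/2}\,\#\mathcal T .
\]
\end{WW}

In the language of \cite{WW}, condition a) says that $\mathcal T$ is a Katz--Tao $(\Delta,t)$-set. Condition b) gives a two-ends shading, of density $\lambda$ comparable to $M\Delta$. Condition c) bounds their parameter $\gamma_{Y,t^*}$. Their conclusion is that the union of the shadings has area at least $\lambda^{1/2}\Delta^{(t-1)/2}\gamma_{Y,t^*}^{-1/2}$ times the sum of their areas, up to a small power of $\Delta$.

\begin{proof}[Proof of Lemma \ref{line}]
We may assume that $1/\delta$ is a power of $2$.

\medskip
\emph{Reduction to counting.} For $\zeta\in(0,1)$, let $A_\zeta$ be the list of points
\[
\inf\{x:\alpha([-C,x])\geq(j+\zeta)\delta^\sigma\},\qquad j=0,1,2,\dots,\quad(j+\zeta)\delta^\sigma\leq\alpha(\R).
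\]
Then $\alpha$ is the average over $\zeta$ of $\delta^\sigma$ times the counting measure on $A_\zeta$. An interval $I$ contains at most $1+\delta^{-\sigma}\alpha(I)$ points of $A_\zeta$. The same applies to $\alpha'$. By Minkowski's inequality, we may assume that $\alpha$ and $\alpha'$ are $\delta^\sigma$ times the counting measures on lists $A$ and $A'$ with
\begin{equation}\label{KT}
\#(A\cap I),\ \#(A'\cap I)\leq2(|I|/\delta)^\sigma\qquad\text{for }|I|\geq\delta .
\end{equation}

Let $P=A\times A'$, counted with multiplicity. Call $(x,y)\in P$ and $(a,b)\in\delta\Z^2$ \emph{incident} if $|a|\leq C+1$ and $|y-ax-b|\leq C_1\delta$, where $C_1$ is a large constant. For dyadic $m\geq1$, let $\Gamma$ be the set of grid points $(a,b)$ that are incident to at least $m$ and fewer than $2m$ points of $P$. It suffices to prove
\begin{equation}\label{count}
m^p\,\#\Gamma\lessapprox\delta^{-(p+1)\sigma}.
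\end{equation}
Indeed, there are $O(\log(1/\delta))$ values of $m$, so the integral in the lemma is then
\[
\lessapprox\delta^2\,\delta^{p(2\sigma-1)}\,\delta^{-(p+1)\sigma}=\delta^{1-(p-1)(1-\sigma)} .
\]

\medskip
\emph{Two-ends reduction.} Assume that $\Gamma$ is non-empty, and fix a small $\eta>0$. For $q=(x,y)\in P$, let $Z(q)\subset\Gamma$ be the set of grid points incident to $q$. It lies within $C_1\delta$ of the dual line $b=y-ax$.

If $Z(q)$ is non-empty, choose a dyadic square $Q(q)$ in the $(a,b)$-plane, of side $w\in[\delta,1]$, which maximizes $w^{-\eta}\#(Z(q)\cap Q(q))$. Put $Y(q)=Z(q)\cap Q(q)$. By maximality, $\#Y(q)\gtrsim\delta^\eta\#Z(q)$. Also by maximality, a disc of radius $\rho w\geq\delta$ contains $\lesssim\rho^\eta\#Y(q)$ points of $Y(q)$.

Since $\sum_q\#Z(q)\geq m\,\#\Gamma$, pigeonholing gives $P'\subset P$ on which $w$ is constant, $M\leq\#Y(q)<2M$, and
\begin{equation}\label{pigeon}
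M\,\#P'\gtrsim\delta^{2\eta}\,m\,\#\Gamma .
\end{equation}

\medskip
\emph{Rescaling.} Fix a dyadic square $Q=(a_0,b_0)+[0,w)^2$, and let $P_Q=\{q\in P':Q(q)=Q\}$. Map $Q$ onto the unit square, and put $\Delta=\delta/w$. The dual line of $(x,y)$ now has slope and intercept
\[
\Big(-x,\ \frac{y-a_0x-b_0}w\Big).
\]
Suppose this pair lies in a given disc of radius $\rho\geq\Delta$. Then $x$ lies in an interval of length $2\rho$, and for each $x$ the number $y$ lies in an interval of length $2\rho w$. By \eqref{KT}, the number of such $q$ is
\[
\lesssim(\rho/\delta)^\sigma(\rho w/\delta)^\sigma=w^{-\sigma}(\rho/\Delta)^{2\sigma}.
\]
This is where the product structure of $P$ is used.

Order $P_Q$ so that the points whose pairs lie in any one dyadic square of side at least $\Delta$ are consecutive. Keep the first point and every $\lceil w^{-\sigma}\rceil$-th point after it. This leaves $\gtrsim w^\sigma\#P_Q$ lines, and they satisfy a) with $t=2\sigma$. Note that $t^*=2\sigma_*\leq1$.

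The rescaled sets $Y(q)$ satisfy b). A disc of radius $\rho\geq\Delta$ contains
\[
\lesssim\min(M,\rho/\Delta)\leq M^{1-t^*}(\rho/\Delta)^{t^*}
\]
of their points, so they satisfy c) with $\gamma=M^{1-t^*}$. The theorem of Wang and Wu gives
\[
\#(\Gamma\cap Q)\gtrsim\delta^{2\eta}\Delta^\sigma M^{1+\sigma_*}w^\sigma\#P_Q=\delta^{2\eta+\sigma}M^{1+\sigma_*}\#P_Q .
\]

Sum over the disjoint squares $Q$ and use \eqref{pigeon}. The factor $\#\Gamma$ cancels, leaving
\[
mM^{\sigma_*}\lesssim\delta^{-\sigma-4\eta}.
\]
On the other hand, \eqref{pigeon} and $\#P\lesssim\delta^{-2\sigma}$ give $m\,\#\Gamma\lesssim\delta^{-2\sigma-2\eta}M$. Since $(p-1)\sigma_*\geq1$,
\[
m^p\,\#\Gamma\lesssim\delta^{-2\sigma-2\eta}\,m^{p-1}M\leq\delta^{-2\sigma-2\eta}\,(mM^{\sigma_*})^{p-1}\lesssim\delta^{-(p+1)\sigma-4p\eta}.
\]
As $\eta$ is arbitrary, \eqref{count} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{shear}]
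The operator $\Phi\mapsto\mathcal R\Phi-\mathcal R\Phi*\psi_r$ is bounded on $L^\infty$ uniformly in $r$, because $x'$ ranges over a bounded set. The Fourier transform of $\mathcal R\Phi(\xi,\cdot)$ at $\lambda$ is $\widehat\Phi(-\lambda\xi,\lambda)$. By Plancherel's theorem and the substitution $\xi'=-\lambda\xi$,
\[
\|\mathcal R\Phi-\mathcal R\Phi*\psi_r\|_2^2=\iint|\lambda|^{1-d}\,|1-\widehat\psi(r\lambda)|^2\,|\widehat\Phi(\xi',\lambda)|^2\,d\xi'\,d\lambda\lesssim r^{d-1}\|\Phi\|_2^2 .
\]
The Riesz--Thorin theorem gives the result for $2\leq p<\infty$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

The example is a union of parallel hyperplane pieces whose heights form a lattice set of the kind used by Falconer \cite{Falconer}. Let $\sigma=s-(d-1)\in(0,1)$. Take a rapidly increasing sequence of integers $q_j$, put $\delta_j=q_j^{-1/\sigma}/\log q_j$, and define
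\[
A=\{a\in[0,1]:\operatorname{dist}(a,q_j^{-1}\Z)\leq\delta_j\text{ for all }j\},\qquad E=[0,1]^{d-1}\times A .
\]
The obvious covers give $\dim A\leq\sigma$, and \cite[Example 4.6]{Fractals} gives $\dim A\geq\sigma$. Hence $\dim E=s$. The difference set $A-A$ is covered by $O(q_j)$ intervals of length $4\delta_j$.

Let $x\in E^{k+1}$ with $D(x)\neq0$, and let $u_i\in A-A$ be the last coordinate of $x^i-x^0$. Then $u_m\neq0$ for some $1\leq m\leq d$. The last coordinate of \eqref{beta} gives
\[
\beta^l_m=\frac1{u_m}\Big(u_l-\sum_{i\neq m}\beta^l_iu_i\Big),\qquad d<l\leq k .
\]
So $\beta(x)$ is a rational function of $(u_1,\dots,u_k)$ and the remaining $(d-1)(k-d)$ coefficients. It follows that $\mathcal B_k(E)$ is covered by countably many Lipschitz images of subsets of the sets
\[
(A-A)^k\times[-R,R]^{(d-1)(k-d)},\qquad R=1,2,\dots
\]
Each of these sets is covered by $O(q_j^k\delta_j^{-(d-1)(k-d)})$ cubes of side $\delta_j$. Since $\kappa=k\sigma+(d-1)(k-d)$, the sum of the $\kappa$-th powers of their sides is
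\[
\lesssim(q_j\delta_j^\sigma)^k=(\log q_j)^{-k\sigma}\to0 .
\]
Thus $\mathcal H^\kappa(\mathcal B_k(E))=0$. Adding one more factor $[-R,R]$ for the coordinate $D$ gives $\mathcal H^{\kappa+1}(\mathcal S_k(E))=0$. When $s=d-\frac dk$ we have $\kappa=n$, which completes the proof. \qed

\medskip
\textbf{Remark.} The same linear relation rules out interior points. By a theorem of M\'ath\'e \cite{Mathe}, there is a compact set $A\subset\R$ of dimension $1$ whose distinct elements satisfy no non-trivial linear equation with rational coefficients. Let $E=[0,1]^{d-1}\times A$, which has dimension $d$.

Equation \eqref{beta} for $j=d+1$ reads $\sum_{i=0}^{d+1}c_ix^i=0$, where $c_{d+1}=-1$ and $\sum c_i=0$. Suppose the $c_i$ are rational and no proper non-empty subsum of them vanishes. Then $x^0,\dots,x^{d+1}\in E$ all have the same last coordinate, so $D(x)=0$. Such coefficients are dense, and therefore $\mathcal B_k(E)$ and $\mathcal S_k(E)$ have empty interior. For $d=2$ and $k=3$, this set also shows that the assertion about triples of areas in \cite[Theorem 1.1(ii)]{GIT} cannot hold as stated there.

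\end{document}
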